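\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\rank}{rank}

\title[PSC obstruction and the bordism class of the fiber]{Positive scalar curvature obstruction and the bordism class of the fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of S.~He's obstruction to positive scalar curvature on fiber bundles over $X\#M$, where $X$ is nonpositively curved or an aspherical $3$-manifold. The three cases of his theorem (aspherical fibers, $NPSC^+$ fibers, and fibers with non-zero Rosenberg index) all follow from one statement about the bordism class of the fiber. The proof uses neither incompressible hypersurfaces nor geometrization, and it removes the spin hypothesis from the $NPSC^+$ case. The same statement yields He's theorem on circle bundles with homotopically nontrivial fiber.
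\end{abstract}

\maketitle

\section{Introduction}

Circle-valued maps and wide bands are two basic sources of hypersurfaces in the study of positive scalar curvature (PSC). Schoen and Yau \cite{SY79} showed that, up to dimension $7$, a map from a closed PSC manifold to $S^1$ is dual to a PSC hypersurface. Gromov \cite{Gro18,Gro19} showed that a wide band with $Sc\ge1$ is likewise separated by a PSC hypersurface. Both principles have counterparts for the Dirac operator \cite{Ros86,Zei22,Cec20}. They suggest that a large base should pass an obstruction from the fiber of a bundle to its total space.

\begin{prob}\label{prob}
For which bases $B$ does an obstruction to PSC on $F$ rule out PSC on the $F$-bundles over $B$?
\end{prob}

The fundamental group of the fiber has a part to play, as the following results indicate.

\begin{example}
(a) A spin bundle whose fiber has non-zero Rosenberg index has no PSC metric if the base is an aspherical surface \cite{HPS15}, or more generally an aspherical manifold whose fundamental group has finite asymptotic dimension \cite{Zei17}. Here the fiber is automatically \emph{incompressible}, that is, $\pi_1$-injective.

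(b) The $K3$ surface has no PSC metric, but the simply connected circle bundles over it do; see \cite[Example 1.5]{He23}.
\end{example}

He \cite{He23} treated Problem \ref{prob} for bases that need not be aspherical. His result involves the following degree one variant of a class named by R\"ade \cite{Rad23}.

\begin{definition}
A closed oriented manifold $F$ belongs to $NPSC^+$ if no closed oriented PSC manifold maps to $F$ with degree one.
\end{definition}

Throughout, manifolds and bundles are smooth, and $F^k\to E^n\xrightarrow{p}B^m$ is a bundle of closed connected manifolds with $m\ge1$. We assume that
\begin{equation}\label{base}
\begin{gathered}
B=X\#M,\text{ where $M$ is any closed manifold, and $X$ is closed and either}\\
\text{has nonpositive sectional curvature or is aspherical of dimension $3$.}
\end{gathered}
\end{equation}
In \cite{He23}, manifolds $X$ of the first kind are called Cartan--Hadamard. Our purpose is to give a short proof of the main theorem of that paper.

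\begin{theorem}[{cf.\ \cite[Theorem 1.7]{He23}}]\label{main}
Let $B$ satisfy \eqref{base} and let $\pi_1(F)\to\pi_1(E)$ be injective. Then $E$ has no PSC metric in each of the following cases:
\begin{enumerate}
\item $F$ is aspherical, $n\le7$ and $n\le m+5$;
\item $F\in NPSC^+$ and $n\le7$;
\item $E$ is spin, and $F$ is spin with non-zero Rosenberg index.
\end{enumerate}
In case (1), which includes $F=S^1$, every metric on $E$ with $Sc\ge0$ is flat.
\end{theorem}

Case (2) is stronger than the original, which also requires $E$ to be spin or $F$ to be totally nonspin. Our argument gives He's theorem on circle bundles as well, where the fiber may be compressible.

\begin{theorem}[{\cite[Theorem 1.9]{He23}}]\label{circle}
Let $B$ satisfy \eqref{base}, let $F=S^1$ and $n\le7$, and suppose that the fiber is not null-homotopic in $E$. Then $E$ has no PSC metric, and every metric on $E$ with $Sc\ge0$ is flat. The same holds for every closed connected manifold with a degree one map to $E$.
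\end{theorem}

We now compare the two proofs. He finds, deep inside a region of a covering of $E$, an incompressible hypersurface which is an $F$-bundle over $T^{m-1}$. He shows that this hypersurface inherits the obstruction from $F$, by an induction or by \cite{Zei17}. He then applies one of four depth estimates, two of which rest on \cite{CRZ23}. Aspherical $3$-manifolds are handled separately, using geometrization and three theorems on incompressible hypersurfaces. Rigidity comes from volume growth, and Theorem \ref{circle} requires a further argument with intersection numbers.

We work instead over the \emph{universal} covering of $B$. There the total space has fundamental group $G=\operatorname{im}(\pi_1F\to\pi_1E)$, so every submanifold comes with a map to the classifying space $\B G$. No hypersurface has to be incompressible or to be a bundle over a torus, because we keep track only of bordism classes. One wide band and $m-1$ circle-valued maps lead from $E$ down to the class of $F$ in $\B G$ (Proposition \ref{key}). For $n\le7$ this class therefore has a PSC representative, and in the spin case its index vanishes. A short handle argument turns a PSC representative into a PSC manifold that maps to $F$ with degree one (Lemma \ref{surgery}). Rigidity is a count of ranks.

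The tools are known. Wide torical bands come from \cite{Gro18}, and their use over $X\#M$ from \cite[Lemma 3.3]{He23}. Running the Schoen--Yau descent in the homology or bordism of a classifying space goes back to Schick and Joachim \cite{Sch98,JS00}. The bands we build in dimension $3$ adapt the linking arguments of \cite{GL83,CL24,Gro20}; compare \cite[Section 4.2]{He23}. Lemma \ref{surgery} is a variation on the proof of the Gromov--Lawson bordism theorem \cite{GL80}, which was applied to bands in \cite{Rad23,CRZ23}. What we add is the reduction to the class of the fiber, together with the observation that the $NPSC^+$ property depends only on this class. Other ways to reach submanifolds of high codimension use cube inequalities \cite{Gro19,WXY21,He24}, which we do not need.

As in \cite{He23}, case (1) relies on the theorem of \cite{CLL23} about the aspherical fiber itself. Some such input is unavoidable, since case (1) for $F\times S^1$ implies that $F$ has no PSC metric. The recent preprint \cite{OAI26} announces that all closed oriented PSC manifolds are rationally inessential. This bears on case (1), but cases (2) and (3) include torsion obstructions, and we make no use of it.

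Section \ref{sec2} collects three lemmas on bordism classes. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{circle} in Section \ref{sec4}.

\section{$\mu$-bubbles, bands and bordism classes}\label{sec2}

A \emph{band} is a compact oriented Riemannian manifold $W$, possibly disconnected, whose boundary components are divided into two sets $\partial_-W$ and $\partial_+W$. Its \emph{width} is the infimum of the lengths of paths in $W$ from $\partial_-W$ to $\partial_+W$.

We treat oriented and spin bordism in parallel and write $\Omega_*$ for either. For a countable group $\Gamma$, let
\[
\alpha:\Omega^{\mathrm{spin}}_j(\B\Gamma)\longrightarrow KO_j(C^*\Gamma)
\]
be the index of the Dirac operator twisted by the flat Mishchenko bundle \cite{Ros86}. The Rosenberg index of $F$ is $\alpha[F,u]$, where $u:F\to\B\pi_1(F)$ classifies the universal covering. We use the maximal real group $C^*$-algebra. This index is non-zero whenever its reduced or complex version is.

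\begin{definition}
A class in $\Omega^{SO}_j(\B\Gamma)$ is \emph{unobstructed} if it is represented by a closed PSC manifold, possibly empty or disconnected. A class $x\in\Omega^{\mathrm{spin}}_j(\B\Gamma)$ is \emph{unobstructed} if $\alpha(x)=0$.
\end{definition}

In both cases the unobstructed classes form a subgroup. An unobstructed oriented class of degree $0$ or $1$ is zero. The next two lemmas restate the two principles from the introduction.

\begin{lemma}\label{band}
Let $W^n$, $n\ge3$, be a band with $Sc\ge1$ and width greater than $2\pi$, and let $v:W\to\B\Gamma$ be a map. Assume $n\le7$ in the oriented case, and that $W$ is spin in the spin case. Then $[\partial_-W,v]$ is unobstructed.
\end{lemma}

\begin{proof}
We may assume that $W$ is connected and that $\partial_\pm W$ are nonempty, since other components contribute zero.

The spin case is the standard width estimate \cite[Theorem 3.1 and Section 5]{Zei20}; see also \cite{Zei22,Cec20}. It states that a spin band with $Sc\ge1$ has width at most $2\pi$ if it carries a flat bundle of finitely generated projective Hilbert modules, over a unital real $C^*$-algebra, for which the twisted Dirac operator of $\partial_-W$ has non-zero index. Apply it to the pullback of the Mishchenko bundle.

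In the oriented case, smooth a multiple of the distance from $\partial_-W$ and add a constant. This gives a function $\phi$ with $|d\phi|<1$, with $\phi<-\pi$ on $\partial_-W$ and $\phi>\pi$ on $\partial_+W$, and with $\pm\pi$ as regular values. On $\{|\phi|<\pi\}$ put $h=-\tan(\phi/2)$, so that $2|dh|<1+h^2$. Consider the functional
\[
\mathcal H^{n-1}(\partial^*D)-\int(\chi_D-\chi_{\{\phi<0\}})\,h
\]
on Caccioppoli sets $D$ that agree with $\{\phi<0\}$ outside a compact subset of $\{|\phi|<\pi\}$. As $n\le7$, it has a smooth minimizer \cite[Proposition 2.1]{Zhu21}. Thus $D$ is a bordism in $W$ from $\partial_-W$ to a closed hypersurface $\Sigma$ of mean curvature $h$. The second variation formula and the Gauss equation give
\begin{equation}\label{stab}
\int_\Sigma\big(2|\nabla\eta|^2+Sc_\Sigma\,\eta^2\big)\ge\int_\Sigma\big(Sc_W+h^2-2|dh|\big)\eta^2>0
\end{equation}
for all smooth $\eta\not\equiv0$. If $\dim\Sigma\ge3$, the conformal Laplacian of $\Sigma$ is therefore positive. If $\dim\Sigma=2$, each component is a sphere by Gauss--Bonnet. In either case $\Sigma$ has a PSC metric.
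\end{proof}

Taking the transverse preimage of a point of $S^1$ defines a homomorphism
\[
\tau:\Omega_j(\B\Gamma\times S^1)\longrightarrow\Omega_{j-1}(\B\Gamma).
\]
We regard $\B\Gamma\times S^1$ as $\B(\Gamma\times\Z)$.

\begin{lemma}\label{slice}
The map $\tau$ preserves unobstructed classes, provided $j\le7$ in the oriented case.
\end{lemma}

\begin{proof}
Let $P^j$ be a closed oriented PSC manifold with a map $(v,\theta):P\to\B\Gamma\times S^1$. If $j\le2$, then $\theta$ is null-homotopic and there is nothing to prove. For $3\le j\le7$, minimize area in the integral homology class dual to $\theta$, as in \cite{SY79}. The minimizer is a disjoint union of smooth oriented stable minimal hypersurfaces, with multiplicities. Each has a PSC metric, by \eqref{stab} with $h=0$. Replace multiplicities by parallel copies to obtain an embedded hypersurface $\Sigma$. By the Pontryagin--Thom construction, $\Sigma$ is a regular level of a map $P\to S^1$. This map represents the same class in $H^1(P;\Z)$ as $\theta$, so it is homotopic to $\theta$. Hence $\tau[P,(v,\theta)]=[\Sigma,v]$.

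In the spin case, give $S^1$ its bounding spin structure. As in any homology theory, each $x\in\Omega_j(\B\Gamma\times S^1)$ has the form $a\times[\mathrm{pt}]+a'\times[S^1]$, and then $a'=\pm\tau x$. The corresponding splitting in $K$-theory is the isomorphism
\[
KO_j(C^*\Gamma)\oplus KO_{j-1}(C^*\Gamma)\xrightarrow{\ \cong\ }KO_j(C^*(\Gamma\times\Z)),\qquad (y,y')\mapsto y\times1+y'\times\alpha(S^1);
\]
see \cite{Ros86,Schr93}. Since the index is multiplicative, $\alpha(x)$ corresponds to $(\alpha(a),\alpha(a'))$. So $\alpha(x)=0$ implies $\alpha(\tau x)=0$.
\end{proof}

The last lemma replaces the distinction between spin and totally nonspin manifolds, and it holds in every dimension. We use the surgery theorem \cite{GL80,SY79}: surgeries of codimension at least $3$ preserve the existence of a PSC metric.

\begin{lemma}\label{surgery}
Let $F^k$ be closed, connected and oriented, let $G=\pi_1(F)$, and let $u:F\to\B G$ classify the universal covering. If $[F,u]\in\Omega^{SO}_k(\B G)$ is unobstructed, then $F\notin NPSC^+$.
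\end{lemma}

\begin{proof}
Let $v:Q\to\B G$ be a bordism from $(F,u)$ to a PSC manifold $N$. Discarding components, we may assume that $Q$ is connected. If $k\le2$, then $N$ is empty or a union of $2$-spheres, so $u_*[F]=0$. Then $F$ is not aspherical, so $F=S^2\notin NPSC^+$.

Let $k\ge3$. Build $Q$ from $F\times[0,1]$ by attaching handles in order of increasing index, with no $0$-handles. Let $Q_2$ be the union of $F\times[0,1]$ with the $1$- and $2$-handles, and let $F'$ be its upper boundary, which is connected. Read from $N$ downwards, each remaining handle of index $i\ge3$ performs a surgery of codimension $i$, or adds a sphere when $i=k+1$. Hence $F'$ has a PSC metric.

We may construct $\B G$ from $F$ by attaching cells of dimension at least $3$, so that $u$ is the inclusion. Up to homotopy, $Q_2$ is obtained from $F$ by attaching cells of dimension at most $2$. By cellular approximation, $v|_{Q_2}$ is homotopic relative to $F$ to a retraction $r:Q_2\to F$. As $F'$ and $F$ are homologous in $Q_2$, the map $r|_{F'}$ has degree one.
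\end{proof}

\section{Bundles over $X\#M$: Proof of Theorem \ref{main}}\label{sec3}

\subsection{Nonexistence}

Give the universal coverings $\tilde X$ and $\tilde B$ orientations and metrics lifted from $X$ and $B$. When $X$ is assumed nonpositively curved, we use such a metric on it. Call a band $V^m$ \emph{torical of degree one} if there is a map $\theta:V\to T^{m-1}$ whose restriction to $\partial_-V$ has degree $\pm1$.

\begin{lemma}\label{bandX}
The manifold $\tilde X$ contains torical bands of degree one and of arbitrarily large width. Their boundaries can be chosen to miss any given countable set $\Lambda$.
\end{lemma}

\begin{proof}
Fix $L>2$. We first construct a proper continuous map $\Phi:\tilde X\to\R^m$ of degree $\pm1$, a smooth domain $A\cong T^{m-1}\times[0,1]$ in $\R^m$, and a $1$-Lipschitz function $\psi$ on $\R^m$, such that
\begin{equation}\label{psi}
\psi=0\text{ on }\partial_-A,\qquad\psi\ge L\text{ on }\partial_+A,\qquad\Lip(\psi\circ\Phi)\le2.
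\end{equation}

If $X$ is nonpositively curved, let $\Phi$ be the inverse of the exponential map at a point, which is a $1$-Lipschitz diffeomorphism. Let $A$ be a large dilate of a tubular neighborhood of an embedded $T^{m-1}\subset\R^m$, and let $\psi=d(\cdot,\partial_-A)$.

Now let $X$ be an aspherical $3$-manifold. Since $\tilde X$ is a noncompact covering of a closed manifold, it contains a minimizing geodesic line $\gamma$. The functions
\[
b(y)=\lim_{t\to\infty}\big(t-d(y,\gamma(t))\big),\qquad\rho(y)=d(y,\gamma)
\]
are $1$-Lipschitz, and $b(\gamma(t))=t$. Choose a closed tubular neighborhood $U$ of $\gamma$, with Fermi coordinates $(t,z)\in\R\times\mathbb C$, so thin that $\rho=|z|$ on $U$. Both $\tilde X$ and $U$ are contractible, so
\[
H^2(\tilde X\setminus\operatorname{int}U,\partial U;\Z)=H^2(\tilde X,U;\Z)=0.
\]
Hence $z/|z|$ extends from $U\setminus\gamma$ to a map $\omega:\tilde X\setminus\gamma\to S^1\subset\mathbb C$. Define the continuous map
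\[
\Phi=(b,\rho\,\omega):\tilde X\longrightarrow\R\times\mathbb C,
\]
where $\rho\,\omega=0$ on $\gamma$. If $\gamma(t)$ is a point of $\gamma$ nearest to $y$, then $|t|\le|b(y)|+\rho(y)$. Thus $d(y,\gamma(0))\le|b(y)|+2\rho(y)$, and $\Phi$ is proper. The only zero of $\Phi$ is $\gamma(0)$. On $U$ we have $\Phi(t,z)=(b(t,z),z)$ with $b(t,0)=t$, so the linear homotopy from $\Phi|_U$ to the identity creates no other zero. Therefore $\deg\Phi=\pm1$. Finally, put
\[
\psi(t,z)=\sqrt{t^2+(|z|-3L)^2}-L,\qquad A=\{0\le\psi\le L\}.
\]
Then $A$ is the shell between two tori of revolution. The function $\psi\circ\Phi$ depends only on $b$ and $\rho$, and is $\sqrt2$-Lipschitz. So \eqref{psi} holds.

In both cases, choose a smooth map $\Phi'$ with $|\Phi'-\Phi|<1$. After a generic small translation, $\Phi'$ is transverse to $\partial A$ and $\Phi'(\Lambda)$ misses $\partial A$. The map $\Phi'$ is still proper of degree $\pm1$. So $V=\Phi'^{-1}(A)$ is a band, and $\Phi'$ maps $\partial_-V$ to $\partial_-A$ with degree $\pm1$. Let $\theta$ be $\Phi'$ followed by the projection $A\to T^{m-1}$. By \eqref{psi}, the width of $V$ is at least $(L-2)/2$.
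\end{proof}

\begin{lemma}\label{bandB}
The manifold $\tilde B$ contains torical bands of degree one and of arbitrarily large width.
\end{lemma}

\begin{proof}
If $m\le2$, then $B$ is a circle or a surface with $\chi(B)\le0$. It has a nonpositively curved metric, and Lemma \ref{bandX} applies to $B$ itself.

Let $m\ge3$. Choose a smooth map $\kappa:B\to X$ that collapses the summand $M$ to a point $x$ and is a diffeomorphism over $X\setminus\{x\}$. Let $\Lambda\subset\tilde X$ be the set of lifts of $x$. Since $\tilde X\setminus\Lambda$ is simply connected, a lift of $\kappa$ identifies it with an open set $Y\subset\tilde B$, which is bounded by one sphere for each point of $\Lambda$. Each of these spheres separates the simply connected manifold $\tilde B$. So every component of $\tilde B\setminus Y$ is bounded by just one of them, and we send that component to the corresponding point of $\Lambda$. This defines a map $c:\tilde B\to\tilde X$ with $\Lip c\le\Lip\kappa$, which is a diffeomorphism over $\tilde X\setminus\Lambda$.

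Given $L$, take $V\subset\tilde X$ and $\theta$ from Lemma \ref{bandX}, with width at least $L\Lip\kappa$ and with $\partial V\cap\Lambda=\varnothing$. The manifold $c^{-1}(V)$ may be noncompact, but its boundary is a copy of $\partial V$. Intersect it with a compact smooth domain whose interior contains the closed $L$-neighborhood of $c^{-1}(\partial V)$, and assign all new boundary components to $\partial_+$. The resulting band has width at least $L$. Its boundary part $\partial_-$ is a copy of $\partial_-V$, on which $\theta\circ c$ has degree $\pm1$.
\end{proof}

Let $\hat p:\hat E\to\tilde B$ be the pullback of $E$. It is a connected covering of $E$, and $\pi_1(F)\to\pi_1(\hat E)$ is onto because $\tilde B$ is simply connected. Hence
\[
\pi_1(\hat E)=G:=\operatorname{im}\big(\pi_1(F)\to\pi_1(E)\big).
\]
Let $u:\hat E\to\B G$ classify the universal covering. The fiber has trivial normal bundle and carries all of $\pi_1(\hat E)$, so $\hat E$ is orientable if $F$ is.

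Suppose that $\hat E$ is oriented, or spin. A frame of $\tilde B$ at $y$ trivializes the normal bundle of the fiber $F_y$, and so induces the same kind of structure on $F_y$. Any two positive frames are joined by a path of frames, and pulling $\hat E$ back along this path gives a bordism between the two fibers. Thus all positive frames define the same class $[F,u]\in\Omega_k(\B G)$, and all negative frames define $-[F,u]$.

\begin{proposition}\label{key}
Let $B$ satisfy \eqref{base}, and suppose that $E$ has a PSC metric. If $\hat E$ is oriented and $n\le7$, or if $\hat E$ is spin, then $[F,u]\in\Omega_k(\B G)$ is unobstructed in the corresponding sense.
\end{proposition}

\begin{proof}
The group $\pi_1(E)$ is infinite, as it maps onto $\pi_1(X)$. Since $E$ has a PSC metric, this forces $n\ge3$. Scale the metric so that $Sc\ge1$, and lift it to $\hat E$. By Lemma \ref{bandB}, there is a torical band $(V,\theta)$ of degree one in $\tilde B$ with width greater than $2\pi\Lip p$. Then $W=\hat p^{-1}(V)$ is a band of width greater than $2\pi$. By Lemma \ref{band}, the class
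\[
x=[\partial_-W,(u,\theta\circ\hat p)]\in\Omega_{n-1}(\B G\times T^{m-1})
\]
is unobstructed. By Lemma \ref{slice}, so is $\tau^{m-1}x\in\Omega_k(\B G)$. We may take $\theta$ smooth. Then $\tau^{m-1}x$ is represented by the fibers over the preimage of a regular value of $\theta|_{\partial_-V}$, framed by means of $\theta$ and the normal of $\partial_-V$. Therefore
\begin{equation}\label{fiber}
\tau^{m-1}x=\pm\deg(\theta|_{\partial_-V})\,[F,u]=\pm[F,u].\qedhere
\end{equation}
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (nonexistence)}]
Suppose that $E$ has a PSC metric. By incompressibility, $G=\pi_1(F)$ and $u|_F$ classifies the universal covering of $F$.

\textbf{Case (2).} By Proposition \ref{key}, the oriented class $[F,u]$ is unobstructed. Lemma \ref{surgery} gives $F\notin NPSC^+$, a contradiction.

\textbf{Case (1).} If $F$ is not orientable, replace $E$ by its fiberwise orientation double covering. This is a PSC bundle over $B$ whose fiber is connected, orientable, aspherical and incompressible. By \cite[Corollary 3]{CLL23}, no closed oriented PSC manifold maps with non-zero degree to a closed oriented aspherical manifold of dimension $4$ or $5$. Multiplying by a torus gives the same statement in lower dimensions. Since $k\le5$, we have $F\in NPSC^+$, and Case (2) applies.

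\textbf{Case (3).} The covering $\hat E$ is spin, and $H^1(\hat E;\Z_2)\to H^1(F;\Z_2)$ is an isomorphism. So we can choose the spin structure of $\hat E$ to induce the given one on $F$. Proposition \ref{key} now says that the Rosenberg index of $F$ vanishes, a contradiction.
\end{proof}

\subsection{Rigidity}

A group that contains $\Z^l$ with finite index is said to have \emph{rank} $l$. Subgroups and quotients of such a group are of the same kind, and the rank is additive in short exact sequences. If the group is the fundamental group of a closed aspherical manifold, its rank is the dimension of that manifold, because a finite covering is homotopy equivalent to $T^l$.

\begin{lemma}\label{rigid}
Let $Y^n$ be a closed connected manifold which has no PSC metric, and let $g$ be a metric on $Y$ with $Sc\ge0$. Then $\pi_1(Y)$ contains some $\Z^l$ with finite index, and $g$ is flat if $l\ge n-1$.
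\end{lemma}

\begin{proof}
The metric $g$ is Ricci-flat, since otherwise it could be deformed to a PSC metric (Bourguignon; see \cite{KW75}). By Cheeger and Gromoll \cite{CG71}, the universal covering is a Riemannian product $Z\times\R^l$, with $Z$ closed and simply connected, and $\pi_1(Y)$ has rank $l$. If $l\ge n-1$, then $\dim Z\le1$, so $Z$ is a point.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main} (rigidity)}]
In case (1), let $g$ be a metric on $E$ with $Sc\ge0$. Lemma \ref{rigid} applies by the nonexistence part. The kernel of the surjection $\pi_1(E)\to\pi_1(X)$ contains $\pi_1(F)$, and both $F$ and $X$ are aspherical. Hence
\[
\rank\pi_1(E)\ge\rank\pi_1(F)+\rank\pi_1(X)=k+m=n,
\]
and $g$ is flat.
\end{proof}

\section{Circle bundles: Proof of Theorem \ref{circle}}\label{sec4}

\begin{proof}[\textbf{Proof of Theorem \ref{circle}}]
Here $G$ is a nontrivial cyclic group generated by the fiber, so $u_*[F]\ne0$ in $H_1(\B G)=G$. An unobstructed oriented class of degree one is zero. By Proposition \ref{key}, $E$ has no PSC metric.

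Next, let $f:E'\to E$ be a smooth map of degree one, and suppose that $Sc(E')\ge1$. As before, $n\ge3$. Pulling back the covering $\hat E\to E$, we obtain a covering $\hat E'$ of $E'$ and a proper Lipschitz map $\hat f:\hat E'\to\hat E$ of degree one. Take $V$, $W$ and $x$ as in the proof of Proposition \ref{key}, now with $V$ so wide that $W$ has width greater than $2\pi(\Lip f+1)$. After a $C^1$-small perturbation making $\hat f$ transverse to $\partial W$, the band $W'=\hat f^{-1}(W)$ has width greater than $2\pi$. By Lemmas \ref{band} and \ref{slice}, the class
\[
x'=[\partial_-W',(u,\theta\circ\hat p)\circ\hat f]
\]
satisfies $\tau^{m-1}x'=0$ in $\Omega^{SO}_1(\B G)$.

On the other hand, $\hat f_*[\partial_-W']=[\partial_-W]$, so $x$ and $x'$ have the same image in $H_{n-1}(\B G\times T^{m-1})$. On homology classes, $\tau$ acts up to sign as the slant product with the generator of $H^1(S^1)$. Hence $\tau^{m-1}x$ and $\tau^{m-1}x'$ have the same image in $H_1(\B G)$. By \eqref{fiber} this image is $\pm u_*[F]\ne0$, a contradiction.

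Finally, let $Y$ be $E$ or a closed connected manifold with a degree one map to $E$, and let $g$ be a metric on $Y$ with $Sc\ge0$. We have shown that Lemma \ref{rigid} applies. A map of degree one is surjective on fundamental groups, so $\pi_1(Y)$ maps onto $\pi_1(X)$. Thus $\rank\pi_1(Y)\ge m=n-1$, and $g$ is flat.
\end{proof}

\end{document}
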